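\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,amscd}

\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\D{{\mathcal D}}
\def\L{{\mathcal L}}
\def\T{{\mathcal T}}
\def\Lotimes{\otimes^{\mathrm L}_R}
\def\RGamma{{\mathrm R}\Gamma}
\def\pHom{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An elementary proof of the Auslander-Reiten principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\pagestyle{plain}
\maketitle
\thispagestyle{empty}

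\section{Introduction}

The subject of this note is a theorem on complexes over a commutative
Noetherian ring.

Its origin is Auslander-Reiten duality, or AR duality. For maximal
Cohen-Macaulay modules $M$ and $N$ over a Cohen-Macaulay local isolated
singularity with a canonical module, this is the formula
\begin{equation}\label{ar}
\pHom_R(M,N)^{\vee}\cong \Ext^1_R(N,\tau M),
\end{equation}
in which $(-)^{\vee}$ is the Matlis dual and $\tau$ is the Auslander-Reiten
translation. An account of (\ref{ar}), and of the almost split sequences it
produces, is given in \cite[Chapter 3]{Y}. Iyama and Wemyss \cite{IW}
extended the formula to singular loci of dimension one. For further
extensions, see \cite{ST}.

Ono and Yoshino \cite{OY} derived both (\ref{ar}) and the formula of Iyama
and Wemyss from a single statement, which they named the AR principle. Our
aim is to give a simpler proof of that statement.

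\vspace{6pt}
\noindent
{\bf Theorem [AR Principle]} (Theorem \ref{AR}).
{\it
Suppose that $R$ is a commutative Noetherian ring, that $W\subseteq\Spec(R)$
is closed under specialization, and that $X$ is any complex of $R$-modules
with $\Supp H^j(X)\subseteq W$ for every $j<0$. If $I$ is a bounded complex
of injective $R$-modules that vanishes above degree $n$, then the map
$$
\Ext^i_R(X,\Gamma_WI)\longrightarrow\Ext^i_R(X,I)
$$
given by the inclusion $\Gamma_WI\subseteq I$ is bijective for every $i>n$.
}
\vspace{6pt}

The proof in \cite[\S 2]{OY} truncates $X$, and so reduces the problem to the
case where {\it all} the cohomology of $X$ is supported in $W$. That case is
then quoted from localization theory. It is the theorem that $\RGamma_W$ is
right adjoint to the inclusion of the complexes supported in $W$ into the
unbounded derived category; see \cite{N} and \cite[\S 3.5]{L}. Nakamura and
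Yoshino \cite[Theorem 4.6]{NY} later allowed $W$ to be any subset of finite
dimension, with the right adjoint in place of $\Gamma_W$. They use the
argument of \cite{OY} again, and we know of no other proof in the literature.
Subsets that are not specialization-closed are not treated here.

In \S 2 we leave $X$ as it is and build up $I$ one term at a time. For a
single injective module the theorem says only that a homomorphic image of a
module supported in $W$ is supported in $W$. Each further term is handled by
the five lemma. Neither the adjunction nor any other part of localization
theory is needed. The one fact we use about Noetherian rings is that
$\Gamma_W$ preserves injective modules. This is classical
(\cite{G}, \cite{Ma}) and is also used in \cite{OY}; we include its short
proof. Induction on the terms of a bounded complex is likewise a standard
device, as in Hartshorne's lemma on way-out functors
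\cite[Chapter I, \S 7]{H}. Our contribution is the observation that these two
things already prove the whole principle.

In \S 3 we translate the result into the language of smashing subcategories,
in which \cite[Theorem 2.3]{OY} is stated. The adjunction property of
$\Gamma_WI$ appears there as a consequence of the principle.

In \S 4 we note that the proof works over any ring, and that it identifies
exactly the torsion classes for which the principle holds.

\section{AR principle by induction}

In this section and the next, $R$ is a commutative Noetherian ring and $W$ is
a specialization-closed subset of $\Spec(R)$. Complexes are indexed
cohomologically, and $E[-n]$ stands for the module $E$ placed in degree $n$.
We write $\D$ for the unbounded derived category of $R$, and put
$\Ext^i_R(X,Y)=\Hom_{\D}(X,Y[i])$.

\begin{definition}
For an $R$-module $M$, let $\Gamma_WM$ be the largest submodule of $M$ whose
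support lies in $W$, that is, the sum of all such submodules. Passing to a
quotient does not enlarge the support, so
\begin{equation}\label{image}
\Hom_R(N,\Gamma_WM)=\Hom_R(N,M)\quad\text{whenever }\Supp N\subseteq W.
\end{equation}
In particular $\Gamma_W$ is a subfunctor of the identity, and hence is
additive. It is applied to complexes term by term.
\end{definition}

\begin{remark}\label{ext}
If $I$ is a bounded complex of injective modules and $X$ is any complex, then
$\Ext^i_R(X,I)$ is the $i$th cohomology of the complex $\Hom_R(X,I)$. This is
the usual computation of $\Ext$ by injectives; see
\cite[Corollary 10.4.7]{W}.
\end{remark}

We can now state the main theorem.

\begin{theorem}\label{AR}
Let $X$ and $I$ be complexes of $R$-modules and $n$ an integer such that
\begin{enumerate}
\item $I$ is a bounded complex of injective modules with $I^j=0$ for $j>n$;
\item $\Supp H^j(X)\subseteq W$ for $j<0$.
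\end{enumerate}
Then $\Ext^i_R(X,\Gamma_WI)\to\Ext^i_R(X,I)$ is bijective for all $i>n$.
\end{theorem}

The classical fact mentioned in the introduction comes first.

\begin{lemma}\label{inj}
If $E$ is an injective $R$-module, then so is $\Gamma_WE$.
\end{lemma}

\begin{proof}
Let $E'\subseteq E$ be an injective hull of $\Gamma_WE$, and let $\p$ be an
associated prime of $E'$. A copy of $R/\p$ in $E'$ contains a nonzero element
of $\Gamma_WE$. This element has annihilator $\p$, so $\p\in W$. Since $R$ is
Noetherian, every prime in $\Supp E'$ contains an associated prime of $E'$.
Hence $\Supp E'\subseteq W$, and so $E'=\Gamma_WE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AR}]
Write $\Gamma=\Gamma_W$ and $F^i=H^i\Hom_R(X,-)$. By Remark \ref{ext} and
Lemma \ref{inj}, the map in question is $F^i(\Gamma I)\to F^i(I)$.

Suppose first that $I=E[-n]$. The functors $\Hom_R(-,\Gamma E)$ and
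$\Hom_R(-,E)$ are exact, so the map is the inclusion
$$
\Hom_R(H^{n-i}(X),\Gamma E)\subseteq\Hom_R(H^{n-i}(X),E).
$$
For $i>n$ this is an equality, by condition (2) and (\ref{image}).

In general, fix $a$ such that $I$ vanishes below degree $a$, and use
induction on $n$. If $n<a$, then $I=0$. Otherwise let $I'$ be the subcomplex
$I^n[-n]$ of $I$, and put $I''=I/I'$. The sequence $0\to I'\to I\to I''\to0$
splits in each degree, so $\Gamma$ and $\Hom_R(X,-)$ keep it exact. This
gives a commutative diagram with exact rows:
$$
\minCDarrowwidth14pt
\begin{CD}
F^{i-1}(\Gamma I'') @>>> F^{i}(\Gamma I') @>>> F^{i}(\Gamma I)
 @>>> F^{i}(\Gamma I'') @>>> F^{i+1}(\Gamma I')\\
@VVV @VVV @VVV @VVV @VVV\\
F^{i-1}(I'') @>>> F^{i}(I') @>>> F^{i}(I)
 @>>> F^{i}(I'') @>>> F^{i+1}(I').
\end{CD}
$$
Let $i>n$. The second and fifth vertical maps are bijective by the first
case. The first and fourth are bijective by induction, because $I''$ vanishes
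above degree $n-1$ and $i-1>n-1$. By the five lemma, the middle map is
bijective.
\end{proof}

This completes the proof of the theorem stated in the introduction. Nothing
in the remaining sections is needed for it.

\section{The case of smashing subcategories}

The AR principle is stated in \cite{OY} in two equivalent forms. The second
uses the small support of a complex $Y$, which is the set
$$
\supp(Y)=\{\p\in\Spec(R)\mid Y\Lotimes\kappa(\p)\neq0\},
$$
where $\kappa(\p)$ is the residue field of $R_{\p}$. In the terminology of
\cite{OY}, the smashing subcategories of $\D$ are the full subcategories
$$
\L_W=\{Y\in\D\mid\supp(Y)\subseteq W\}
$$
with $W$ specialization-closed. We write $\sigma_{\leqq m}$ and $\sigma_{>m}$
for the truncations that retain the cohomology in degrees $\leqq m$ and $>m$
respectively.

\begin{remark}\label{supports}
We recall the standard dictionary between the two kinds of support
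(cf. \cite[Remark 2.1]{OY}):
$$
Y\in\L_W\quad\Longleftrightarrow\quad
\Supp H^j(Y)\subseteq W\ \text{ for all }j.
$$
The right-hand side says that $Y_{\p}=0$ in $\D$ for all $\p\notin W$, and
this clearly implies the left-hand side. Conversely, let $Y\in\L_W$ and
$\p\notin W$. No prime contained in $\p$ lies in $W$, so
$\supp(Y_{\p})=\{\q\in\supp(Y)\mid\q\subseteq\p\}$ is empty. Over a
commutative Noetherian ring, a complex with empty small support is zero in
$\D$ \cite[Lemma 2.12]{N}. Thus $Y_{\p}=0$.
\end{remark}

The following is the form given in \cite[Theorem 2.3]{OY}.

\begin{theorem}\label{smashing}
Let $\gamma:\D\to\L_W$ be a right adjoint of the inclusion. Suppose that $I$
is a bounded complex of injective modules with $I^j=0$ for $j>n$, and that
$X\in\D$ satisfies $\sigma_{\leqq-1}X\in\L_W$. Then the counit
$\varepsilon:\gamma I\to I$ induces an isomorphism
$$
\sigma_{>n}\RHom_R(X,\gamma I)\cong\sigma_{>n}\RHom_R(X,I).
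$$
\end{theorem}

\begin{proof}
Let $Y\in\L_W$. By Remark \ref{supports}, Theorem \ref{AR} applies to the
complex $Y[n+1]$. In degree $i=n+1$ it says that
$$
\Hom_{\D}(Y,\Gamma_WI)\longrightarrow\Hom_{\D}(Y,I)
$$
is bijective. Moreover $\Gamma_WI\in\L_W$, again by Remark \ref{supports}. So
the inclusion $\Gamma_WI\to I$ has the universal property that defines
$\varepsilon$, and we may identify the two morphisms.

By the same remark, the assumption on $X$ is condition (2) of Theorem
\ref{AR}. Hence $\RHom_R(X,\varepsilon)$ is bijective on cohomology in all
degrees $i>n$, which is the assertion.
\end{proof}

\section{A remark on arbitrary rings}

Let $A$ be any ring, and let $\T$ be a class of left $A$-modules that
contains $0$ and is closed under direct sums and homomorphic images. Every
module $M$ then has a largest submodule $tM$ belonging to $\T$. The argument
of \S 2 shows that the principle for $\T$ is governed by the analogue of
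Lemma \ref{inj} alone.

\begin{proposition}
The following conditions are equivalent.
\begin{enumerate}
\item The module $tE$ is injective for every injective $A$-module $E$.
\item The map $\Ext^i_A(X,tI)\to\Ext^i_A(X,I)$ is bijective for all $i>n$,
whenever $I$ is a bounded complex of injective modules vanishing above degree
$n$ and $X$ is a complex with $H^j(X)\in\T$ for all $j<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). We have $\Hom_A(N,tM)=\Hom_A(N,M)$ for $N\in\T$, and $t$ is an
additive subfunctor of the identity. Therefore the proof of Theorem \ref{AR}
applies word for word, with $t$ in place of $\Gamma$.

Assume (2), and take $I=E$ and $n=0$. Any module $M$, placed in degree $0$,
satisfies the condition on $X$. Hence
$\Ext^1_A(M,tE)\cong\Ext^1_A(M,E)=0$ for all $M$, and $tE$ is injective.
\end{proof}

\end{document}
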